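# Effect of spin polarization at the Fermi level on the metal-insulator transition of disordered double exchange magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double exchange model with Ising core spins and Lorentzian site energies on a Bethe lattice of large connectivity $K$. The spins are treated in a molecular field that depends on the energy of the site. Within this model we prove localization and delocalization at the Fermi level, with matching thresholds. The spins of the few sites near the Fermi level saturate while the total magnetization is still small, and these sites control localization. The critical magnetization is therefore a negative power of $K$, whose exponent we calculate. Throughout the range of disorder and doping in which magnetic order decides the character of the states, the metal-insulator and Curie temperatures coincide as $K\to\infty$. Above the Curie point, a Zeeman energy much smaller than $k_BT$ restores the metal.

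Keywords: A. disordered systems; A. magnetically ordered materials; D. electronic transport

---

In many doped manganites the resistivity falls sharply near the Curie temperature $T_C$, and it is there that a magnetic field has its largest effect [1]. Double exchange [2] explains why spin alignment favors conduction. Allub and Alascio [3] added a Lorentzian distribution of site energies and found, with an approximate localization criterion, that the mobility edge can cross the Fermi level as the magnetization changes. They later included a uniform molecular field [4]. This gave a critical magnetization of order one, and a ferromagnetic insulator between the metal-insulator temperature $T_M$ and $T_C$.

Li et al. [5], Sheng et al. [6], and Castro and Lopes dos Santos [7] located the crossing numerically on the cubic lattice. In these localization calculations the spins are drawn without regard to the site energies. The effect of disorder on $T_C$ has been studied by variational [8], effective medium [9] and Monte Carlo [10] methods.

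Abou-Chacra, Anderson and Thouless [11] formulated the theory of localization on the Bethe lattice. Aizenman and Molchanov [12] and Aizenman and Warzel [13] gave rigorous criteria for localized and extended states. Bapst [14] proved that the threshold at large $K$ is $4\rho Kt\ln K=1$, where $t$ is the hopping and $\rho$ the density of site energies. Aggarwal and Lopatto [15] proved that the mobility edge is sharp. These last two results concern a fixed smooth $\rho$ and no spins.

In this paper we let the polarization of each spin depend on the energy of its site, and we solve the magnetic and localization problems together. The polarization develops a narrow peak at the Fermi level, which changes the phase diagram qualitatively. The critical magnetization tends to zero, and the ferromagnetic insulator of Ref. 4 collapses onto the Curie line wherever a transition exists. The results are Eqs. (23)–(25) and (28).

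We take the model of Ref. 3 with infinite Hund coupling. Each site then has one electronic state, parallel to its core spin $S_i=\pm1$, and

$$H=\sum_i\epsilon_ic_i^\dagger c_i-t\sum_{\langle ij\rangle}\delta_{S_iS_j}\,(c_i^\dagger c_j+c_j^\dagger c_i)-B\sum_iS_i .\tag{1}$$

Every site has $K+1$ neighbors, and $B\ge0$. The $\epsilon_i$ are independent, with a Lorentzian distribution of half width $\Gamma$. We set $\Gamma=k_B=1$ and measure energies from the chemical potential $\mu$. The density of $\xi_i=\epsilon_i-\mu$ is denoted by $\rho(\xi)$, and $\rho_0=\rho(0)$. With $\ell=\ln K$, we define

$$\kappa=4\rho_0Kt\ell,\qquad T_0=\frac\pi2(K+1)t^2\rho_0 .\tag{2}$$

We let $K\to\infty$ with $\kappa$ fixed and $T_0/T\to\lambda\in(0,\infty)$. Thus $t$ is of order $1/(K\ell)$ and $T$ is of order $1/(K\ell^2)$. All statements below hold for sufficiently large $K$. The letters $c,C$ denote positive constants independent of $K$.

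The self-energy at a complex energy $z$ is at most $(K+1)t^2/\mathrm{Im}\,z$, so the density of states tends to the Lorentzian for any distribution of spins. At fixed concentration $0<n<1$ we therefore have $\mu\to-\cot\pi n$ and $\rho_0\to\sin^2(\pi n)/\pi$.

To second order in $t$, a bond between parallel spins lowers the grand potential by $t^2W_T(\xi_i,\xi_j)$, where

$$W_T(\xi,\xi')=\frac{\tanh(\xi/2T)-\tanh(\xi'/2T)}{2(\xi-\xi')} .\tag{3}$$

As in Refs. 3 and 4, the spins are independent, but we allow their mean $m(\xi_i)$ to depend on the site energy. With $b=B/T$, the molecular field equation is

$$m=\tanh h,\qquad h=b+Am,\qquad (Am)(\xi)=\frac{T_0}{\pi\rho_0T}\int W_T(\xi,\xi')\rho(\xi')m(\xi')\,d\xi' .\tag{4}$$

We take its largest solution, which is nonnegative and is obtained by iteration from $m=1$. The magnetization is $M=\int\rho m\,d\xi$. Independence of the spins and the second order exchange (3) define the magnetic state that we study. We make no other approximation. In particular, localization is treated to all orders in $t$.

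We examine the energies $|E|<1/K$, a range much wider than $T$. We call the system an *insulator* if its spectrum there is almost surely pure point. We call it a *metal* if, for almost every such $E$, the Green function has $\mathrm{Im}\,G_{ii}(E+i0)>0$ with positive probability, so that absolutely continuous spectrum fills the range.

We first obtain a localization criterion. The two spin directions decouple, so we choose one and call a site *open* if its spin has that direction. Let $p(\xi)$ be the probability of this event. We compare $p$ with the step profile

$$\bar p(\xi)=p_0+d\,\mathbf 1(|\xi|\le r),\qquad r=K^{-y},\tag{5}$$

where $0<y<1$, $p_0>0$ and $d\ge0$ are fixed. Let $\Lambda$ and $\alpha\ge0$ solve

$$\Lambda=p_0\left[1+\alpha\left(1-\tfrac y2\right)\right],\qquad \alpha\Lambda=d\left[1-\tfrac y2+\alpha(1-y)\right].\tag{6}$$

For $d=0$ we have $\Lambda=p_0$. For $p_0=d=\frac12$ we have

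$$\Lambda(y)=\tfrac14\left[2-y+\sqrt{(2-y)^2+y^2}\,\right],\tag{7}$$

which decreases strictly from $1$ to $(1+\sqrt2)/4$ as $y$ goes from $0$ to $1$. We shall prove the following two statements, in which $o(1)$ is uniform in $\xi$.

**(I)** *If $p\le\bar p+o(1)$ and $\kappa\Lambda<1$, the chosen spin direction is insulating.*

**(II)** *If $p\ge\bar p-o(1)$ and $\kappa\Lambda>1$, it is metallic.*

Choose a root $0$, and let $w_i$ be $t^2$ times the diagonal Green function at $i$ of the branch that starts at $i$. On closed sites $w_i=0$. Along a path $0,1,\dots,L$ of open sites,

$$w_j=\frac{t^2}{D_j},\qquad D_j=\xi_j-X_j-w_{j+1},\qquad |G_{0L}|=|G_{00}|\prod_{j=1}^L\Big|\frac{w_j}t\Big| .\tag{8}$$

Here $X_j$ is the energy plus the sum of the $w$'s of the children of $j$ that are off the path. It is independent of $\xi_j$, $S_j$ and $w_{j+1}$.

Since $\rho$ is bounded, $\langle|w|^s\rangle\le Ct^{2s}/(1-s)$ for $\frac12\le s<1$. We use $|\sum w|^s\le\sum|w|^s$, first with $s=1-1/\ell$ and then with $s=\frac12$. For $|E|<1/K$ this gives

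$$\mathrm{Prob}(|X|>2/K)=O(1/\ell),\qquad\langle(1+|X|)^{1/2}\rangle\le2 .\tag{9}$$

These bounds hold on finite trees and, by Fatou's lemma, for boundary values on the infinite tree.

To prove (I) we use fractional moments [12] and a test function, as in Ref. 14. Take a finite tree, a real $E$, and $s=1-1/\ell^2$. One step along the path acts as

$$(\mathcal T\varphi)(w')=K\Big\langle\int dD\,(\rho p)(D+w'+X)\,\Big|\frac tD\Big|^s\varphi\Big(\frac{t^2}D\Big)\Big\rangle_X .\tag{10}$$

Put $\delta=1/\ell$ and $R(w)=(1+|w|)^{-1/2}$. For a constant $N\ge1$, let

$$\varphi(w)=\begin{cases}1+\alpha,&|w|\le4r,\\ 1,&4r<|w|\le\delta,\\ NR(w),&|w|>\delta .\end{cases}\tag{11}$$

We fix $\vartheta\in(\kappa\Lambda,1)$ and show that $\mathcal T\varphi\le\vartheta\varphi$.

Both $\sup_{|D|\le1}\rho(D+u)$ and $\int_{|D|>1}\rho(D+u)|D|^{-s}dD$ are at most $CR(u)$. By Eq. (9), $\langle R(w'+X)\rangle\le2R(w')$. The regions $|D|>1$ and $|D|<t^2$ therefore contribute $O(NKt)R(w')$ to Eq. (10). The regions $t^2<|D|<t^2/\delta$ and $\delta<|D|<1$ contribute $O(NKt\ln\ell)R(w')$. All of these are $o(1)R(w')$.

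In the remaining region write $|D|=K^{-\sigma}$. Up to errors $o(1)$, the variable $\sigma$ runs from $0$ to $2$, and the measure $K\rho_0|t/D|^sdD$, summed over both signs of $D$, is $\kappa\,d\sigma/2$. The factor $\varphi(t^2/D)$ equals $1+\alpha$ for $\sigma<2-y$ and $1$ otherwise. This region contributes at most $CR(w')$ with $C$ independent of $N$, so a large $N$ settles the case $|w'|>\delta$.

For $|w'|\le\delta$, Eq. (9) allows us to assume $|X|\le2/K$ and to replace $\rho$ by $\rho_0$, with an error $o(1)$. The term $p_0$ of Eq. (5) gives $\kappa\Lambda$, by the first of Eqs. (6). The term $d$ requires $|D+w'+X|\le r$. If $|w'|>4r$, this confines $|D|$ to within a factor of two, and the contribution is $o(1)$. If $|w'|\le4r$, it requires $\sigma\ge y-o(1)$, and the contribution is at most $\kappa\Lambda\alpha+o(1)$, by the second of Eqs. (6). In both cases $\mathcal T\varphi\le(\kappa\Lambda+o(1))\varphi$, as required.

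At the root, the average of $|G_{00}|^s$ at fixed $w_1$ is at most $C_KR(w_1)\le C_K\varphi(w_1)$. At the far end we put all children into $X_L$ and set $w_{L+1}=0$. Iteration gives, uniformly in the size of the tree,

$$\sum_{i:\ \mathrm{dist}(0,i)=L}\langle|G_{0i}|^s\rangle\le C'_K\,\vartheta^L .\tag{12}$$

Thus $\sum_i|G_{0i}|^2=\int(E'-E)^{-2}d\nu_0(E')$ has a bounded moment of order $s/2$, where $\nu_0$ is the spectral measure at the root. These measures converge weakly as the tree grows. By lower semicontinuity and Fatou's lemma, the integral is almost surely finite on the infinite tree.

The theorem of Simon and Wolff [16] states that if this integral is finite for almost every $E$ in an interval, then $\nu_0$ is pure point there for almost every value of $\xi_0$. Given the spins, $\xi_0$ has a density, and the root is arbitrary. This proves (I).

To prove (II) we count resonant paths, following the idea of Ref. 13. For almost every $E$ the limits $w_i(E+i0)$ exist and are finite almost surely. Suppose that they are almost surely real. For these limits put

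$$v=\ln|w/t|,\qquad V=\ln(\delta/t),\qquad V_1=\ln(r/4t),$$

so that $V/\ell\to1$ and $V_1/\ell\to1-y$. Fix $\kappa'<\kappa$ with $\kappa'\Lambda>1$.

Condition on the whole branch of a site with $|v'|\le V$. By Eqs. (8) and (9), its parent is open and has $v\in[-V,V]$ with probability density at least $K^{-1}e^{-v}k(v',v)$, where

$$k(v',v)=\frac{\kappa'}{2\ell}\left[p_0+d\,\mathbf 1(v'\le V_1)\,\mathbf 1(v\ge-V_1)\right].\tag{13}$$

Indeed, $|D|=te^{-v}$ with two possible signs. When $|X|\le2/K$ we have $|\xi|=o(1)$, and the two conditions in Eq. (13) then imply $|\xi|\le r$.

By Eqs. (6), the function $\varphi(v)=1+\alpha\mathbf 1(v\le V_1)$ satisfies $\int_{-V}^Vk(v',v)\varphi(v)\,dv\ge\vartheta\varphi(v')$ for some $\vartheta>1$. Now fix $K$, and give each sequence $(v_1,\dots,v_L)\in[-V,V]^L$ the weight $\prod_{j=2}^Lk(v_{j-1},v_j)$. The total weight $Z_L$ grows exponentially with $L$.

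The sums of these sequences lie in at most $2LV+1$ unit intervals. By the Schwarz inequality and symmetry, the pairs of sequences with $0<\sum v_j-\sum\tilde v_j<1$ have weight at least $Z_L^2/(4LV+2)$. We join each pair into the single sequence $(v_1,\dots,v_L,-\tilde v_L,\dots,-\tilde v_1)$. Since $k(v',v)=k(-v,-v')$, reversal preserves the weight.

Call a chain of $2L$ successive ancestors *amplifying* if all of them have $|v|\le V$ and their $v$'s have a positive sum. We have shown that, given the branch of a site with $|v|\le V$, its ancestors form an amplifying chain with probability at least

$$K^{-2L}\,e^{-1}(\min k)^2\,\frac{Z_L^2}{4LV+2}.$$

We fix $L$ so large that this exceeds $3K^{-2L}$.

At the energy $E+i\eta$, $\eta>0$, the recursion gives, for an open site $i$ and any child $j$,

$$\mathrm{Im}\,w_i\ge|w_i/t|^2\,\mathrm{Im}\,w_j .\tag{14}$$

We *mark* a site if $|v|\le V$ and $\mathrm{Im}\,w(E+i\eta)>u_\eta$. On open sites this imaginary part is positive and has no atoms, because $\xi$ has a density. Also $\mathrm{Prob}(|v|\le V)\ge c\delta$. We can therefore choose $u_\eta$ so that the probability of a mark is exactly $Q=K^{-4L}$.

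Consider a site and its $K^{2L}$ descendants of generation $2L$, whose marks are independent. By inclusion and exclusion, the probability that some marked descendant has an amplifying chain is at least $3Q-\frac12K^{4L}Q^2>2Q$. On such a chain $\prod|w(E+i\eta)/t|^2\ge1$, except on an event whose probability vanishes as $\eta\to0$. By Eq. (14) the top site is then marked as well.

Letting $\eta\to0$ gives $Q\ge2Q$, a contradiction. Hence $\mathrm{Im}\,w(E+i0)>0$ with positive probability. An open site next to such a branch has $\mathrm{Im}\,G_{ii}>0$, which proves (II).

We now turn to Eq. (4). From Eq. (3),

$$0\le W_T\le\frac C{|\xi|+|\xi'|+T},\qquad W_T\ge\frac c{|\xi|+|\xi'|+T}\quad\text{if }\xi\xi'\le0 .\tag{15}$$

The kernel $W_0$ equals $1/(|\xi|+|\xi'|)$ for opposite signs and vanishes otherwise. For opposite signs and $|\xi|,|\xi'|\ge1/K$, the ratio $W_T/W_0$ is $1-O(e^{-c\ell^2})$. Since

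$$\int_0^\infty\frac{x'^{-a}\,dx'}{x+x'}=\frac\pi{\sin\pi a}\,x^{-a},\tag{16}$$

we are led to define an exponent $a\in(0,\frac12]$ by

$$\sin\pi a=\min(1,\lambda).\tag{17}$$

We shall prove two statements about the polarization, for fixed $\gamma>0$ and $0<y<1$.

**(III)** *If $M\ge K^{-\gamma}$ and $\gamma<ay$, then $m\to1$ uniformly on $|\xi|\le K^{-y}$.*

**(IV)** *If $\lambda<1$, $M\le K^{-\gamma}$ and $\gamma>ay$, then $m\to0$ uniformly on $|\xi|\ge K^{-y}$. If moreover $\gamma>a$, then $m\to0$ uniformly in $\xi$.*

Lower bounds follow from a comparison principle. If $0\le\psi\le\tanh[b+A\max(\psi,m)]$, then $\psi\le m$. The reason is that $\max(\psi,m)$ then lies below every iterate of Eq. (4) started from $1$.

We also need the bound $h\ge cM$ on $|\xi|\le1$. By Eq. (15), $m\le b+CM/x_0$ for $|\xi|>x_0$. For a large constant $x_0$ it follows that either $b\ge M/4$, or one of the intervals $[0,x_0]$ and $[-x_0,0]$ contributes at least $M/8$ to $M$. In the second case, the lower bound in Eq. (15) gives $h\ge cM$ on the opposite side. A second application gives it on both sides.

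To prove (III), choose $a_1<a$ and $y_1<y$ with $\gamma\le a_1y_1$. Put $x_1=K^{-y_1}$ and $x=|\xi|$. Because $\lambda>\sin\pi a_1$, there are small constants $\tau,\delta_1$ such that the kernel of $A$ exceeds $(1+3\tau)\sin(\pi a_1)/[\pi(x+x')]$ for opposite signs and $x_1\le x,x'\le\delta_1$. Take

$$\psi(\xi)=c_1\left[(x_1/x)^{a_1}-(x_1/x)^{a}\right]\quad\text{for }x_1\le x\le\delta_1,\tag{18}$$

and $\psi=0$ elsewhere.

We apply Eq. (16) to the bracket. Its part $x<x_1$ is negative, and its part $x>\delta_1$ contributes at most $Cx_1^{a_1}\le CM$. Hence $A\psi\ge(1+3\tau)\psi-Cc_1M$ on the support of $\psi$. For small $c_1$ we obtain there

$$b+A\max(\psi,m)\ge(1-\tau)A\psi+\tau h\ge(1+\tau)\psi,$$

and also $\tanh[(1+\tau)\psi]\ge\psi$. By comparison, $m\ge c$ for $2x_1\le|\xi|\le4x_1$.

Equation (15) now gives $m\ge c$, with a smaller constant, for all $|\xi|\le x_1$. Applied once more, it gives $h\ge c\ln[1+x_1/(|\xi|+T)]$. This diverges uniformly on $|\xi|\le K^{-y}$, which proves (III).

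To prove (IV) we use the Matsubara frequencies $\omega_j=(2j+1)\pi T$, $j\ge0$, and put $P_j(\xi)=\omega_j/(\xi^2+\omega_j^2)$. The partial fraction expansion of $\tanh$ gives

$$W_T=2T\sum_j\frac{\omega_j^2-\xi\xi'}{(\xi^2+\omega_j^2)(\xi'^2+\omega_j^2)},\qquad\int W_T(\xi,\xi')P_l(\xi')\,d\xi'=\sum_j\frac{P_j(\xi)}{j+l+1},\tag{19}$$

where we used $\int P_jP_l\,d\xi=\pi/(\omega_j+\omega_l)$.

For $a<a_2<\frac12$ let $\Phi=T\sum_j\omega_j^{-a_2}P_j$. This function lies between two constant multiples of $(|\xi|+T)^{-a_2}$. By convexity, $\sum_l(l+\frac12)^{-a_2}/(j+l+1)$ is bounded by the integral in Eq. (16), with exponent $a_2$ and $x=j+\frac12$. Therefore $\int W_T\Phi\,d\xi'\le\pi\Phi/\sin\pi a_2$.

Choose constants $\delta_1$ and $\lambda_2<\sin\pi a_2$ such that $T_0\rho/(T\rho_0)\le\lambda_2$ on $|\xi|\le\delta_1$. Since $M\ge\tanh b$, we have $b\le CM$. By Eq. (15), $h\le CM$ for $|\xi|>\delta_1$, and the energies $|\xi'|>\delta_1$ contribute at most $CM$ to $h$ anywhere. As $m\le h$, the finite number $Y=\sup_{|\xi|\le\delta_1}h/\Phi$ obeys $Y\le CM+\lambda_2Y/\sin\pi a_2$. Thus

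$$m(\xi)\le CM\left[1+(|\xi|+T)^{-a_2}\right].\tag{20}$$

Taking $a_2$ close to $a$ and using $T=K^{-1+o(1)}$ proves (IV).

To find the Curie temperature, let $\mathcal N(\mu)$ be the norm of $\rho^{1/2}W_0\,\rho^{1/2}$ on $L^2(d\xi)$, and define

$$T_C=T_0\,\frac{\mathcal N(\mu)}{\pi\rho_0}.\tag{21}$$

By Hilbert's inequality [17], $W_0$ has norm exactly $\pi$. Since $W_0$ is scale invariant, $\pi\rho_0\le\mathcal N\le\pi\max\rho$. Hence $T_C\ge T_0$, with equality at half filling. Moreover $\mathcal N$ is Lipschitz in $\mu$, because $\rho^{1/2}$ is bounded and Lipschitz.

The kernel $W_T$ is an average of $W_0$ over shifts of the Fermi level of order $T$. So if $\lim T/T_C>1$, the norm of $A$ on $L^2(\rho\,d\xi)$ is at most $1-c$. Then $m\le b+Am$ gives $\tanh b\le M\le Cb$.

If $\lim T/T_C<1$, we restrict the limiting kernel of $A$ to a fixed set $\delta_1\le|\xi|\le1/\delta_1$ on which its norm exceeds one. The restricted kernel is bounded and nonnegative, so it has a bounded nonnegative leading eigenfunction. A small multiple of this function satisfies the comparison principle, and $M\ge c$ even at $B=0$. Thus Eq. (21) is the Curie temperature at large $K$.

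We can now draw the phase diagram. For up spins $p=(1+m)/2$ lies between $\frac12$ and $1$, and for down spins $p\le\frac12$. By (I) and (II) with $d=0$, the system is always an insulator for $\kappa<1$ and always a metal for $\kappa>2$. Since $\kappa\simeq(4t/\pi\Gamma)K\ln K\,\sin^2\pi n$, strong disorder and concentrations near zero or one favor the insulator, in agreement with Ref. 3.

For $1<\kappa<2$ the down spin states are always localized, and the magnetic state decides the character of the up spin states. Solving $\kappa\Lambda(y)=1$ with Eq. (7), we define

$$y_*=\begin{cases}\dfrac4\kappa\left(1-\sqrt{2-\kappa}\,\right),&1<\kappa<\kappa_1,\\[2mm] 1,&\kappa_1\le\kappa<2,\end{cases}\qquad\kappa_1=4(\sqrt2-1).\tag{22}$$

If $M\ge K^{-\gamma}$ with $\gamma<ay_*$, choose $y$ between $\gamma/a$ and $y_*$. Then (III) and (II) show that the system is a metal, at any temperature.

If $\lambda<1$ and $M\le K^{-\gamma}$ with $\gamma>ay_*$, then (IV) and (I) show that it is an insulator. Here we choose $y$ between $y_*$ and $\min(1,\gamma/a)$ when $y_*<1$, and we use $d=0$ when $y_*=1$.

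For $T>T_0$ the critical magnetization is therefore

$$\boxed{M_c=K^{-ay_*+o(1)},\qquad\sin\pi a=T_0/T .}\tag{23}$$

For $T\le T_0$ the same expression, with $a=\frac12$, is an upper bound.

In zero field, $M=0$ above $T_C$ and $M\ge c$ below it. So for every concentration and every $1<\kappa<2$, the system is an insulator at any fixed $T/T_C>1$ and a metal at any fixed $T/T_C<1$. That is,

$$T_M/T_C\to1 .\tag{24}$$

Above $T_C$ we found that $M$ is comparable to $b$ for $b\le1$. The field that produces the metal is then

$$B_c=T\,K^{-ay_*+o(1)} .\tag{25}$$

Had we forced $m$ to be uniform, (I) and (II) with $d=0$ would have given $M_c=2/\kappa-1$. That would leave a ferromagnetic insulator over a finite range of $T/T_C$, and would require a field of order $T$. The difference comes from the sites within $K^{-y_*}$ of the Fermi level. They are a vanishing fraction of all sites, but their spins saturate first and they carry the resonant paths.

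At half filling we can resolve the distance from $T_M$ to $T_0$. Here $\mu=0$ by electron-hole symmetry, and $\rho/\rho_0=1/(1+\xi^2)$. We set $B=0$ and introduce

$$T(y)=T_0\left[1-\frac{\pi^4}{2y^2\ell^2}\right],\qquad0<y<1 .\tag{26}$$

Then $T_0/T(y)=\cosh\pi\nu$ with $\nu=(1+o(1))\pi/(y\ell)$. In the variable $u=\ln x$, acting on $x^{1/2}m$, the kernel $1/(x+x')$ becomes convolution with $F(u)=1/[2\cosh(u/2)]$, and

$$\int F(u)e^{i\nu u}du=\frac\pi{\cosh\pi\nu}.\tag{27}$$

First let $T\le T(y)$ and $y<y_1<1$. Put $x_1=K^{-y_1}$ and $\nu_1=\pi/\ln(\ell^{-2}/x_1)$. Take

$$\psi=\ell^{-2}(x_1/x)^{1/2}\sin[\nu_1\ln(x/x_1)]\quad\text{for }x_1\le x\le\ell^{-2},$$

and $\psi=0$ elsewhere. Since $F$ decreases with distance, the omitted parts of the sine make a net negative contribution to the convolution inside this interval. Equation (27) then gives $A\psi\ge(1+c/\ell^2)\psi$.

The corrections from $\rho/\rho_0$ and from $\tanh$ are of relative order $\ell^{-4}$ and do not spoil this inequality. Hence $m\ge\psi$ and $M\ge K^{-y_1/2-o(1)}$. Since $a=\frac12$ here, the system is a metal whenever $y<y_*$.

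Next let $T\ge T(y)$, and choose $y_1,\tau>0$ with $y_1+2\tau<y$. We bound the norm of $A$ restricted to $|\xi|\ge x_1=K^{-y_1}$. Energies beyond $K^\tau$ contribute $O(K^{-\tau})$, and the remaining pairs of equal sign contribute an exponentially small amount. What is left is at most $T_0/(\pi T)$ times the norm of convolution with $F$ on an interval of length $(y_1+\tau)\ell$.

We center this interval at zero and apply Schur's test with $\cos\nu_2u$, where $\nu_2=\pi/[(y_1+2\tau)\ell]$. This function is at least $c$ on the interval, and it stays positive to a distance $\tau\ell/2$ beyond it. By Eq. (27), the convolution has norm at most $\pi/\cosh\pi\nu_2+O(K^{-\tau/4})$. The restriction of $A$ therefore has norm at most $1-c/\ell^2$.

The part of $m$ in $|\xi|<x_1$ has norm at most $Cx_1^{1/2}$ in $L^2(\rho\,d\xi)$, and $A$ is bounded. So $m\le Am$ gives $\|m\|\le C\ell^2x_1^{1/2}$. By Eq. (15) and the Schwarz inequality, $m(\xi)\le C\ell^2(x_1/|\xi|)^{1/2}$. If $y>y_*$ we can take $y_1>y_*$, and (I) shows that the system is an insulator.

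Together these bounds give, for $n=\frac12$ and $1<\kappa<\kappa_1$,

$$T_M=T_0\left[1-\frac{\pi^4+o(1)}{2y_*^2\ln^2K}\right],\qquad M_c=K^{-y_*/2+o(1)} .\tag{28}$$

They also show that $M=K^{-y/2+o(1)}$ at $T=T(y)$. In this temperature range, therefore,

$$M=\exp\left[-\frac{\pi^2+o(1)}{\sqrt{8(1-T/T_0)}}\right].\tag{29}$$

A singularity of this form is known for the Ising model on a growing network [18]. The correction $\pi^4/(2\ln^2K)$ has the same origin as the one found by de Bruijn and Wilf [19] for truncated Hilbert matrices.

The small parameter of the theory is $1/\ln K$, so we claim no quantitative accuracy for the cubic lattice, and we have not calculated the conductivity. Correlations between the spins are absent from Eq. (4), as they are from Refs. 3 and 4. When $y_*<1$, the decisive energy $K^{-y_*}$ is much larger than $t$, and each site has many neighbors within that energy of the Fermi level. This makes Eqs. (3) and (4) reasonable at the scale that matters, but we have not proved our results for the exact Gibbs state of Eq. (1).

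In summary, we have determined the metal-insulator boundary of the disordered double exchange model at large connectivity, with the spins in an energy-dependent molecular field. The spins near the Fermi level saturate at a magnetization that vanishes as a power of $K$. This ties the transition to the Curie point without any tuning of disorder or doping, and allows a weak field to delocalize the carriers above it.

**References**

[1] R. von Helmolt, J. Wecker, B. Holzapfel, L. Schultz, and K. Samwer, Phys. Rev. Lett. **71**, 2331 (1993).

[2] C. Zener, Phys. Rev. **82**, 403 (1951); P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[3] R. Allub and B. Alascio, Solid State Commun. **99**, 613 (1996).

[4] R. Allub and B. Alascio, arXiv:cond-mat/9608086.

[5] Q. Li, J. Zang, A. R. Bishop, and C. M. Soukoulis, Phys. Rev. B **56**, 4541 (1997).

[6] L. Sheng, D. Y. Xing, D. N. Sheng, and C. S. Ting, Phys. Rev. Lett. **79**, 1710 (1997); Phys. Rev. B **56**, R7053 (1997).

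[7] E. V. Castro and J. M. B. Lopes dos Santos, arXiv:0809.2212.

[8] E. E. Narimanov and C. M. Varma, Phys. Rev. B **65**, 024429 (2001).

[9] B. M. Letfulov and J. K. Freericks, arXiv:cond-mat/0103471; M. Auslender and E. Kogan, arXiv:cond-mat/0105550.

[10] Y. Motome and N. Furukawa, arXiv:cond-mat/0305029.

[11] R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[14] V. Bapst, J. Math. Phys. **55**, 092101 (2014).

[15] A. Aggarwal and P. Lopatto, arXiv:2503.08949.

[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[17] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952), Chap. IX.

[18] M. Bauer, S. Coulomb, and S. N. Dorogovtsev, Phys. Rev. Lett. **94**, 200602 (2005).

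[19] N. G. de Bruijn and H. S. Wilf, Bull. Amer. Math. Soc. **68**, 70 (1962).
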